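\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Hecke algebras of new vector level]{Hecke algebras of new vector level on $\GL_n$}
\author{Claude}
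\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations over the Bernstein center for the Hecke algebras of $p$-adic $\GL_n$ with respect to $K_1(\pp^m)$ and $K_0(\pp^m)$, for all $n$, $m$ and $p$. For $n=2$ this solves a problem of Baruch and Purkait, and we write the relations in terms of $U_p$ and the Atkin--Lehner involution. The main step is a functorial formula for the $K_1(\pp^m)$ fixed vectors of an arbitrary smooth representation, valid over $\Z[1/p,\mu_{p^\infty}]$. We deduce the dimension of the old space of every irreducible complex representation, generic or not, and an Atkin--Lehner decomposition of cohomology that includes the torsion.
\end{abstract}
\maketitle

\section{Introduction}
The new forms of Atkin and Lehner \cite{AL} were explained locally by Casselman \cite{Ca}, in terms of vectors fixed by the groups $K_0(\pp^m)$ and $K_1(\pp^m)$. Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} extended his theorem to generic representations of $\GL_n$, and Reeder \cite{Re} found the dimensions of the old spaces. Kondo and Yasuda \cite{KY} proved uniqueness of the new vector for the non-generic representations that have one. With Atobe \cite{AKY} they treated all irreducible representations, using smaller groups. Girsch and Kurinczuk \cite{GK} studied new vectors in cuspidal representations, including modular ones.

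These theorems concern one irreducible representation at a time. Much less is known about the Hecke algebra that acts on the fixed vectors. Baruch and Purkait \cite{BP1} presented the subalgebra of $H(\GL_2(\Q_p)//K_0(p^m))$ supported on $\GL_2(\Z_p)$ and used it to characterize new forms. They left open the presentation of the whole algebra for $m\ge2$. Later they settled the case $p^m=4$, modulo the center of the group \cite[Theorem 3]{BP2}. Karameris \cite{Ka} extended the results of \cite{BP1} to nontrivial characters, and suggested that a full description at general level may be impossible. One difficulty is that supercuspidal representations, including the exceptional dyadic ones, now contribute.

In this paper we determine the whole algebra, at every level and in every rank. We first show that a $K_1(\pp^m)$ fixed vector in any smooth representation is freely determined by an explicit finite list of Fourier coefficients. This reduces all levels to one algebra that does not depend on $m$. We then show that this algebra is generated by wedge products, contractions and Hecke polynomials acting on an exterior algebra, and we find all the relations among them.

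Our test function for the Godement--Jacquet integral is that of \cite{KY}, and bounding degrees by the functional equation is an idea from \cite{JPSS} and \cite{AKY}. Gamma factors over the integral Bernstein center, and the Swan conductor in families, were studied by Moss \cite{Mo} and Helm and Moss \cite{HM}; we prove directly the little that we need. Our relations resemble the Drinfeld relations for the quantum loop superalgebra of $\mathfrak{gl}(1|1)$, and we classify simple modules by the usual highest weight argument for such algebras.

\section{The main results}
Let $F$ be a finite extension of $\Q_p$, with integers $\oo$, maximal ideal $\pp=\varpi\oo$ and residue field of order $q$. Let $\psi$ be a character of $F$ trivial on $\oo$ but not on $\pp^{-1}$. Put $R=\Z[1/p,\mu_{p^\infty}]\subset\C$ and $G=G_n=\GL_n(F)$. For $m\ge1$ let
\[K_m=K_1(\pp^m)=\{g\in\GL_n(\oo):\text{the last row of $g$ is }\equiv(0,\dots,0,1)\bmod\pp^m\},\]
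and let $K_0(\pp^m)=\oo^\times K_m$. We write $H(G//K)$ for the complex Hecke algebra of a compact open subgroup $K$, with $K$ of volume one.

Let $\pi$ be an irreducible complex representation with cuspidal support $\rho_1,\dots,\rho_l$. Let $u$ be the number of $\rho_i$ that are unramified characters of $F^\times$, and let $c$ be the sum of the conductor exponents of the $\rho_i$. The \emph{Swan conductor} of $\pi$ is
\[s=c-(n-u).\]
It is nonnegative \cite{Bu}. The numbers $u,c,s$ depend only on the Bernstein block of $\pi$. We shall see that every smooth $R[G]$-module has a canonical decomposition $V=\bigoplus_{s\ge0}V_s$ by Swan conductor.

For $0\le k\le n$ let $N_k$ be the group of upper unipotent matrices whose upper left $k\times k$ block is the identity. Give it the character $\psi(x_{k+1,k+2}+\dots+x_{n-1,n})$. Let $\omega_k:V\to V_{N_k,\psi}$ be the projection to the coinvariants. Up to a twist, this $G_k$-module is the $(n-k)$-th Bernstein--Zelevinsky derivative of $V$. Put
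\[D_k(V)=(V_{N_k,\psi})^{\GL_k(\oo)}.\]
For $k<n$ and a partition $\lambda$ with at most $n-k-1$ parts put
\[t_{k,\lambda}=\diag(1_k,\varpi^{\lambda_1},\dots,\varpi^{\lambda_{n-k-1}},1).\]
The empty partition has $\lambda_1=0$.

\begin{thm}\label{T1}
Let $V=V_s$ be a smooth $R[G]$-module and let $m\ge1$. If $m\le s$ then $V^{K_m}=0$. If $m>s$ then the coefficients $\omega_k(t_{k,\lambda}v)$ with $\lambda_1\le m-s-n+k$ define an isomorphism
\[V^{K_m}\ \xrightarrow{\ \sim\ }\ \bigoplus_{k=0}^{n-1}D_k(V)^{\oplus\binom{m-s-1}{n-k-1}}.\]
\end{thm}

Now fix a block $\bb$ of complex representations and let $Z$ be its center \cite{Be}. Then $Z=\C[z_1^{\pm1},\dots,z_u^{\pm1}]^{S_u}\otimes Z'$, where the $z_i$ are the values at $\varpi$ of the unramified characters in the cuspidal support, and $Z'$ is a tensor product of similar rings. Put
\[P(t)=\prod_{i=1}^u(t-z_i),\qquad A=Z[z]/(P(z)).\]
For $a,b\in A$ let $\beta(a,b)\in Z$ be the coefficient of $z^{u-1}$ in $ab\,P(z/q)$, written in the basis $1,z,\dots,z^{u-1}$ of $A$.

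Let $\cS$ be the $Z$-algebra with the following generators:
\begin{itemize}
\item orthogonal idempotents $1_0,\dots,1_u$ with sum $1$ (we put $1_k=0$ for other $k$);
\item the coefficients, which commute, of a monic polynomial $Q_k(t)\in 1_k\cS1_k[t]$ of degree $k$, for $0\le k\le u$;
\item elements $x(a),y(a)$, $Z$-linear in $a\in A$, with $x(a)1_k=1_{k+1}x(a)$ and $1_ky(a)=y(a)1_{k+1}$.
\end{itemize}
With $Q=\sum_kQ_k$, the relations are
\begin{gather}
Q_k(t)\text{ divides }P(t)1_k,\tag{R1}\\
Q(t)\,x(a)=x((t-z)a)\,Q(t),\qquad y(a)\,Q(t)=Q(t)\,y((t-z)a),\tag{R2}\\
x(a)^2=y(a)^2=0,\qquad x(a)y(b)+y(b)x(a)=\beta(a,b).\tag{R3}
\end{gather}

\begin{thm}\label{T2}
Let $m\ge1$. Then $H(G//K_1(\pp^m))=\prod_\bb H_\bb$, the product being over the blocks with $c\le m$. The factor $H_\bb$ is isomorphic over $Z$ to the algebra of matrices
\[(h_{ij}),\qquad h_{ij}\in1_{k_i}\cS1_{k_j},\]
where each $k$ with $0\le k\le\min(u,n-1)$ occurs exactly $\binom{m-s-1}{n-k-1}$ times in the list $k_1,k_2,\dots$. The algebra $H(G//K_0(\pp^m))$ is the product of the factors with unramified central character.
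\end{thm}

\begin{remark}
The Hecke algebra of $K_0(\pp^m)$ with a nebentypus character is likewise the product of the factors with a given central character on $\oo^\times$. The presentation is of Bernstein type: the center is taken as known, and $x(a),y(a)$ are not single double cosets. We prove Theorem \ref{T2} only over $\C$.
\end{remark}

\begin{thm}\label{T3}
Fix a cuspidal support, so that $P\in\C[t]$, and let $g$ be the degree of $\gcd(P(t),P(t/q))$. The irreducible representations with this support that have a $K_m$ fixed vector for some $m$ are in bijection with the monic divisors $f$ of this gcd. For $m>s$,
\[\dim\pi_f^{K_m}=\binom{m-c-g+n-1}{n-1-\deg f}.\]
\end{thm}

The divisor $f=1$ gives the generic representation and Reeder's formula.

For $n=2$ we can use two double cosets as generators. As in \cite{BP2} we work modulo the center of the group. Let $m\ge2$. Let $qU$ and $W$ be the characteristic functions of the $K_0(\pp^m)$ double cosets of
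$\left(\begin{smallmatrix}\varpi&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\\varpi^m&0\end{smallmatrix}\right)$ in $\PGL_2(F)$, and put
\[E=1-WUWU,\qquad E'=1-UWUW.\]
Fix a block of $\PGL_2(F)$ with center $Z$ and with $d=m-c\ge0$. For the Iwahori block put $\epsilon=1$ and $\ell(Y)=1-\tau Y+q^{-1}Y^2$, where $\tau=q^{-1/2}(z_1+z_1^{-1})$. For any other block put $\ell(Y)=1$ and let $\epsilon=\pm1$ be the common root number of its members. Define polynomials $f_i\in Z[U]$ by
\[\ell(Y)(1-UY)^{-1}=\sum_{i\ge0}f_iY^i.\]

\begin{thm}\label{T4}
The factor of $H(\PGL_2(F)//K_0(\pp^m))$ belonging to this block is generated over $Z$ by $U$ and $W$, with the defining relations
\begin{enumerate}
\item $W^2=1$ and $f_{d+1}=0$;
\item $Ef_iW=\epsilon Ef_{d-i}$ and $Wf_iE'=\epsilon f_{d-i}E'$ for $0\le i\le d$;
\item $U^mW\,(U^mW-1)(U^mW+q^{-1})=0$.
\end{enumerate}
\end{thm}

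Relation (3) is the cubic relation of \cite{BP1}. In Section \ref{S:classical} we translate Theorem \ref{T1} into a statement about the cohomology of $\Gamma_1(Np^m)$.

\section{Fixed vectors and derivatives}
In this section we prove Theorem \ref{T1}. We often use the fact that an element of a complex Hecke algebra is zero if it kills every irreducible representation. In particular an identity between $R$-valued Hecke operators can be checked on irreducible complex representations, and it then holds on all smooth $R[G]$-modules.

\subsection{The Swan conductor}
Let $dx$ be the measure on $\mathrm M_n(F)$ that gives $\mathrm M_n(\oo)$ volume one. Put $dg=|\det x|^{-n}dx$ and $\hat\Phi(g)=\int\Phi(x)\psi(\tr xg)\,dx$. Let $\pi$ be irreducible. Write its gamma factor $\gamma(w,\pi,\psi)$ as a rational function $\gamma_\pi(X)$ of $X=q^{-w-(n-1)/2}$. The functional equation of \cite[Theorem 3.3]{GJ} says that for $\Phi\in C_c^\infty(\mathrm M_n(F))$,
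\begin{equation}\label{GJ}
\gamma_\pi(X)\sum_jX^j\!\!\int\limits_{\val\det g=j}\!\!\Phi(g)\pi(g)\,dg
=\sum_j(q^nX)^{-j}\!\!\int\limits_{\val\det g=j}\!\!\hat\Phi(g)\pi(g^{-1})\,dg
\end{equation}
as rational functions. The series on the right is the expansion at $X=\infty$.

\begin{lem}\label{L:swan}
Every smooth $R[G]$-module has a functorial decomposition $V=\bigoplus_sV_s$ and functorial $G$-endomorphisms $\gamma_j$, $j\in\Z$, with the following properties.
\begin{enumerate}
\item If $\pi$ is an irreducible complex representation of Swan conductor $s$, then $\pi=\pi_s$, and $\gamma(X)=\sum\gamma_jX^j$ acts by the expansion of $\gamma_\pi$ at $\infty$.
\item On $V_s$ we have $\gamma_j=0$ for $j>s+n$, and $\gamma_{s+n}$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K(r)=1+\varpi^r\mathrm M_n(\oo)$ with $r\ge1$. It has volume $q^{-rn^2}$. Let $H_r$ be its $R$-valued Hecke algebra. For $\Phi=q^{rn^2}1_{K(r)}$, the function $\hat\Phi$ is $\psi(\tr g)$ on $\varpi^{-r}\mathrm M_n(\oo)$ and zero elsewhere. So \eqref{GJ} gives elements $\gamma_j\in H_r$ that act on each $\pi^{K(r)}$ by the coefficients of $\gamma_\pi$, and that vanish for $j>rn$. They are central and compatible as $r$ varies. Replacing $\psi$ by $\psi^{-1}$ and $g$ by $g^{-1}$, we get elements $\gamma_j'$ that act by the coefficients of $\gamma(w,\pi^\vee,\psi^{-1})$.

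The gamma factor of $\pi$ is the product of those of the $\rho_i$. Put $T=q^{-w}$. An unramified character contributes $(1-z_iT)/(1-(qz_iT)^{-1})$, which has leading term $-z_iT$ at $\infty$. Any other $\rho_i$, of conductor $c_i$, contributes $\varepsilon(\frac12,\rho_i,\psi)q^{c_i/2}T^{c_i}$, and $\varepsilon(\frac12,\rho_i,\psi)\varepsilon(\frac12,\rho_i^\vee,\psi^{-1})=1$. Hence $\gamma_\pi$ has degree $c+u=s+n$, and $\gamma_{s+n}\gamma'_{s+n}$ acts on $\pi$ by $q^{n(s+n)-u}$.

Let $\iota_s\in H_r\otimes\C$ be the central idempotent of the blocks of Swan conductor $s$. It vanishes for $s+n>rn$. Evaluating on irreducible representations we find
\[\iota_s=\Big(1-\sum_{s'>s}\iota_{s'}\Big)\Big(1-\prod_{i=0}^n\big(1-q^{i-n(s+n)}\gamma_{s+n}\gamma'_{s+n}\big)\Big).\]
By downward induction on $s$, the element $\iota_s$ lies in $H_r$ and is a multiple of $\gamma_{s+n}$ there. Put $V_s=\iota_sV$.
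\end{proof}

\begin{lem}\label{L:jacquet}
Let $k<n$ and let $N$ be the unipotent radical of the standard parabolic subgroup of type $(k,n-k)$. If $V=V_s$, then the $G_{n-k}$-module $V'=(V_N)^{\GL_k(\oo)}$ satisfies $V'=V'_s$.
\end{lem}
\begin{proof}
We may replace $\GL_k(\oo)$ by its pro-$p$ subgroup $K(1)$, and then $V\mapsto V'$ is exact. Now $V$ is a quotient of a sum of modules $\iota_sC_c(G/K(r),R)$, which embed in their complexifications. So we may assume that $V$ is complex. Let $\pi_1\otimes\pi_2$ be an irreducible subquotient of $V_N$ with $\pi_1^{K(1)}\ne0$. The case $r=1$ of the previous proof shows that $\pi_1$ has Swan conductor zero. So $\pi_2$ has Swan conductor $s$.
\end{proof}

\subsection{The operators $U_p$}
Let $P_n\subset G$ be the group of matrices with last row $(0,\dots,0,1)$. On $V^{P_n(\oo)}$ let $h_j$ be the sum of the cosets $gP_n(\oo)$ with $g\in P_n$ integral and $\val\det g=j$. For $0\le i\le n-1$ let $e_i$ be $q^{i(i-1)/2}$ times the operator of the $P_n(\oo)$ double coset of $\diag(\varpi1_i,1_{n-i})$. These operators multiply like the corresponding integral double cosets of $\GL_{n-1}$. So Tamagawa's identity \cite{Ta} gives
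\[h(X)e(X)=1,\qquad h(X)=\sum_j h_jX^j,\quad e(X)=\sum_i(-1)^ie_iX^i.\]
Thus the ring of symmetric polynomials in $n-1$ variables acts on $V^{P_n(\oo)}$, with $e_i$ the elementary and $h_j$ the complete symmetric polynomials. We write $s_\lambda$ for the Schur polynomials.

Let $\mathcal D$ be the set of integral matrices with last row $\equiv(0,\dots,0,1)$ modulo $\pp^m$. Then $\mathcal D\cap G=(P_n\cap\mathrm M_n(\oo))K_m$. So $h_j$ preserves $V^{K_m}$, where it is the Hecke operator of $\{g\in\mathcal D:\val\det g=j\}$.

\begin{lem}\label{L:degree}
Let $V=V_s$ and $v\in V^{K_m}$. If $h_jv=0$ for all large $j$, then $h_jv=0$ for all $j>m-s-n$.
\end{lem}
\begin{proof}
The Fourier transform of $1_{\mathcal D}$ is bi-invariant under $K_m$. It equals $q^{-mn}\psi(g_{nn})$ if the last column of $g$ has entries in $\pp^{-m}$ and the other columns are integral, and it is zero otherwise. On its support $\val\det g\ge-m$. Apply \eqref{GJ} with $\Phi=1_{\mathcal D}/\mathrm{vol}(K_m)$. The right side is a series $C(X)=\sum_{j\le m}C_jX^j$, where each $C_j$ is an $R$-linear combination of double coset operators. We get
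\[\gamma(X)=C(X)e(X).\]
Each coefficient of this identity is a finite identity between Hecke operators, so it holds on $V^{K_m}$. Applying it to the polynomial $h(X)v$ gives $\gamma(X)h(X)v=C(X)v$. Now compare degrees, using Lemma \ref{L:swan}(2).
\end{proof}

We recall the Bernstein--Zelevinsky filtration \cite[\S3]{BZ} in the following form. Its proof uses only Fourier inversion on $F^i$ and is valid over $R$; compare \cite[\S3.1]{EH}. Call $v\in V$ \emph{cuspidal} if $\omega_k(gv)=0$ for all $g\in P_n$ and $1\le k\le n-1$. Then for cuspidal $v$ the function $g\mapsto\omega_0(gv)$ on $P_n$ has compact support modulo $N_0$, and it vanishes only if $v=0$.

Let $v\in V^{P_n(\oo)}$. By the Iwasawa decomposition the function $\omega_k(gv)$ on $P_n$ is determined by its values at the $t_{k,\lambda}$ with $\lambda\in\Z^{n-k-1}$. These values vanish unless $\lambda$ is a partition, because $\psi(x)-1$ is a unit of $R$ when it is not zero.

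\begin{lem}\label{L:support}
Let $V=V_s$ and let $v\in V^{K_m}$ be cuspidal. Then $\omega_0(t_{0,\lambda}v)=0$ whenever $\lambda_1>m-s-n$.
\end{lem}
\begin{proof}
Let $L_v$ be the linear map on symmetric polynomials given by $L_v(s_\lambda)=q^{\sum(n-i)\lambda_i}\omega_0(t_{0,\lambda}v)$. The double coset defining $e_i$ has $q^{\sum_{a\in I}(n-a)-i(i-1)/2}$ upper triangular representatives with $\varpi$ in the diagonal places $I$, for each $I\subset\{1,\dots,n-1\}$ of size $i$. As in \cite{Sh}, Pieri's rule now gives $L_{e_iv}(s_\lambda)=L_v(e_is_\lambda)$. Hence $L_{fv}(f')=L_v(ff')$ for all symmetric $f,f'$.

Since $v$ is cuspidal, $L_v$ vanishes in large degree. So $L_{h_jv}=0$ for large $j$. As $h_jv$ is cuspidal too, it is then zero. By Lemma \ref{L:degree}, $h_jv=0$ for $j>m-s-n$. By the Jacobi--Trudi formula $s_\lambda$ lies in the ideal generated by the $h_j$ with $j\ge\lambda_1$. So $L_v(s_\lambda)=L_{s_\lambda v}(1)=0$ for $\lambda_1>m-s-n$.
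\end{proof}

\subsection{Proof of Theorem \ref{T1}}
If $m>s$, the number of partitions with at most $n-k-1$ parts and $\lambda_1\le m-s-n+k$ is $\binom{m-s-1}{n-k-1}$. If $m\le s$ there are none. In both cases let $\alpha_V$ be the map given by these coefficients.

\emph{Step 1: $\alpha_V$ is injective.} Suppose $\alpha_V(v)=0$. We show by downward induction on $k<n$ that $\omega_k(gv)=0$ for all $g\in P_n$; this implies $v=0$. Let $v'$ be the image of $v$ in the module $V'$ of Lemma \ref{L:jacquet}. It is fixed by the group $K_m$ of $G_{n-k}$. Write $\omega_i'$ for the projections belonging to $G_{n-k}$. For $g\in P_{n-k}$, the element $\omega'_i(gv')$ is an image of $\omega_{k+i}(gv)$, and $\omega_0'(gv')=\omega_k(gv)$. So $v'$ is cuspidal by induction. Lemma \ref{L:support} gives $\omega_k(t_{k,\lambda}v)=0$ for $\lambda_1>m-s-(n-k)$. The remaining values vanish by assumption.

This settles the case $m\le s$. From now on $m>s$.

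\emph{Step 2: complex representations.} Fix a block, with cuspidal datum $\rho_1\otimes\dots\otimes\rho_l$ on a Levi subgroup $L$. Let $B$ be the coordinate ring of the torus of unramified characters of $L$. Let $I_B$ be the representation induced from the universal unramified twist, and $I_b$ its fiber at a point $b$. By a theorem of Bernstein, $I_B$ is a projective generator of the block. Over $\C$ the source and target of $\alpha$ are exact and commute with direct sums. So it is enough to treat $I_B$, and both functors commute with tensor products over $B$.

The derivatives of a parabolic product are filtered by products of derivatives, and a cuspidal representation has only its zeroth derivative and a one dimensional top derivative \cite[\S4]{BZ}. Hence $D_k(I_B)$ is a projective $B$-module of rank $\binom uk$. The module $I_B^{K_m}$ is also finitely generated and projective. For general $b$ the representation $I_b$ is irreducible and generic of conductor $c$, so this module has rank $\binom{m-c+n-1}{n-1}$ by \cite{Re}. The ranks agree, since
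\[\sum_k\binom uk\binom{m-s-1}{n-k-1}=\binom{m-s-1+u}{n-1}=\binom{m-c+n-1}{n-1}.\]
By Step 1, $\alpha$ is injective on every fiber. So it is an isomorphism.

\emph{Step 3: the general case.} Over $R$ the two functors are only left exact. We first note that $V^{\GL_k(\oo)}\to D_k(V)$ is always onto. Indeed $N_k$ is an increasing union of pro-$p$ groups normalized by $\GL_k(\oo)$. If $\omega_k(v)$ is $\GL_k(\oo)$ fixed, then the $\psi$-average of $v$ over a large enough such group is fixed and has the same image.

For an $R$-module $M$ let $C(M)$ be the module of functions $G\to M$ that are right invariant under some open subgroup. Suppose $M$ is injective. A surjection from a free $R$-module onto $M$ extends to its complexification $M'$. The map $C(M')\to C(M)$ is onto on $\GL_k(\oo)$ fixed vectors, since functions on a coset space can be lifted pointwise. So it is onto on $D_k$. By Step 2 for $C(M')_s$, the map $\alpha$ is onto for $C(M)_s$, hence bijective. Finally every $V=V_s$ fits in an exact sequence $0\to V\to C(M_0)_s\to C(M_1)_s$ with $M_0,M_1$ injective. Left exactness finishes the proof.\qed

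\section{The $p$-adic Hecke algebras}
In this section we work over $\C$ in a fixed block, and we prove Theorems \ref{T2} and \ref{T3}. Put
\[Z_k=\C[z_1^{\pm1},\dots,z_u^{\pm1}]^{S_k\times S_{u-k}}\otimes Z',\qquad \dd=\prod_{i\ne j}(z_j-qz_i).\]
The ring $Z_k$ is the universal $Z$-algebra with a factorization $P=Q_kQ_k'$ into monic polynomials of degrees $k$ and $u-k$. It is a localization of a polynomial ring and is free of rank $\binom uk$ over $Z$. By (R1) it maps to $1_k\cS1_k$. If $u\ge2$ then $\dd$ is a prime element of $Z$; otherwise $\dd=1$.

\subsection{The algebra $\cS$}
\begin{lem}\label{L:three}
Let $\Lambda_r$ be the complex exterior algebra on $x_0,\dots,x_{r-1}$, $y_0,\dots,y_{r-1}$, modulo the elements $\sigma_j=\sum_{a+b=j}x_ay_b$ for $0\le j<r$. Then $\dim\Lambda_r\le3^r$.
\end{lem}
\begin{proof}
Shifting the indices of the $x_a$ gives $\Lambda_r/x_0\Lambda_r\cong\Lambda_{r-1}\otimes\bigwedge(y_{r-1})$. The ideal $x_0\Lambda_r$ is killed by $x_0$ and $y_0$. It is also killed by $\sigma_r$, because $\sum_ix_i\sigma_{r-i}=0$ in the exterior algebra. Shifting both sets of indices, we see that it is a quotient of $\Lambda_{r-1}$. So $\dim\Lambda_r\le3\dim\Lambda_{r-1}$.
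\end{proof}

\begin{lem}\label{L:span}
The $Z$-module $\cS$ is spanned by the products
\begin{equation}\label{PBW}
x(a_1)\cdots x(a_i)\,\zeta\,y(b_1)\cdots y(b_j),\qquad\zeta\in Z_k,\quad0\le k\le u.
\end{equation}
It can be generated by $4^u$ elements.
\end{lem}
\begin{proof}
By (R2) and (R3) the span of these products is stable under left multiplication by the generators. This proves the first claim.

Put $Q'=\sum Q_k'$. Multiply (R2) on both sides by $Q'$, cancel the monic polynomial $P$, and replace $a$ by the series $a/(t-z)\in A[[t^{-1}]]$. We get
\begin{equation}\label{Qprime}
x\Big(\frac a{t-z}\Big)Q'(t)=Q'(t)x(a),\qquad Q'(t)y\Big(\frac a{t-z}\Big)=y(a)Q'(t).
\end{equation}
Write $Q_k'=\sum_i\kappa_it^i$. The coefficients of $t^{-1}$ give $\sum_ix(az^i)\kappa_i=0$ and $\sum_i\kappa_iy(az^i)=0$. Let $A_k=Z_k[z]/(Q_k'(z))$. It follows that the products \eqref{PBW} with a given $k$ define a $Z$-linear map
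\[\phi_k:\ \textstyle\bigwedge_{Z_k}(A_k\oplus A_k)=\bigwedge_{Z_k}A_k\otimes_{Z_k}\bigwedge_{Z_k}A_k\longrightarrow\cS.\]

By \eqref{Qprime} and (R3),
\[x\Big(\frac a{t-z}\Big)Q'(t)\,y\Big(\frac1{t-z}\Big)=Q'(t)\,\beta\Big(a,\frac1{t-z}\Big)-y(1)Q'(t)x(a).\]
Put $\Delta=\sum_{i,j\ge0}\kappa_{i+j+1}z^i\otimes z^j\in A_k\otimes_{Z_k}A_k$, and let $A_k$ act on the first factor. Multiplying the last identity by $1_{k+1}$ and taking the coefficient of $t^{-1}$, we see that $\phi_k(a\Delta)$ lies in the image of $Z_{k+1}$ for $a\in A$. By (R2), left multiplication by $Q_{k+1}(t)$ corresponds to multiplication by $(t-z)Q_k(t)$ on the first factor. The coefficients of this polynomial, together with $z$, generate $A_k$ over $Z$. So $\phi_k(a\Delta)$ lies in the image of $Z_{k+1}$ for all $a\in A_k$. Therefore $\phi_k$ maps the ideal generated by $A_k\Delta$ into the image of $\phi_{k+1}$.

Let $r=u-k$. In the basis $z^a\otimes z^b$, $0\le a,b<r$, we have
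\[z^i\Delta=\sum_{a+b=r-1+i}z^a\otimes z^b+\text{terms of lower total degree}\qquad(0\le i<r).\]
After reversing the indices, the leading terms are the $\sigma_j$ of Lemma \ref{L:three}. So the quotient by our ideal is generated by $3^r$ elements over $Z_k$. Hence $\cS$ is generated over $Z$ by $\sum_k\binom uk3^{u-k}=4^u$ elements.
\end{proof}

Let $\cS$ act on $\bigwedge_ZA$ as follows. The idempotent $1_k$ is the projection on $\bigwedge^kA$, and $Q_k(t)$ is $\bigwedge^k(t-z)$. The element $x(a)$ is the wedge product with $a$, and $y(b)$ is the contraction with $\beta(b,\cdot)$. Relations (R2) and (R3) are immediate. Over a ring that contains the $z_i$ and the inverses of their differences, $A$ has a basis of idempotents $\theta_i$. On their wedge products $\theta_S$, for $S\subset\{1,\dots,u\}$, we have
\begin{equation}\label{theta}
Q(t)\theta_S=\prod_{i\in S}(t-z_i)\,\theta_S,\qquad\beta(\theta_i,\theta_j)=\delta_{ij}\frac{P(z_i/q)}{\prod_{l\ne i}(z_i-z_l)}.
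\end{equation}
This gives (R1). It also shows that $\det\beta$ is a unit times $\dd$.

\begin{prop}\label{P:free}
The algebra $\cS$ is free of rank $4^u$ over $Z$ and acts faithfully on $\bigwedge A$. After inverting $\dd$ it equals $\End_Z(\bigwedge A)$.
\end{prop}
\begin{proof}
When $\beta$ is perfect, the wedge products and contractions generate all endomorphisms. So the image of $\cS$ has rank $4^u$, and Lemma \ref{L:span} gives the rest.
\end{proof}

\subsection{Endomorphisms of the derivatives}
Let $D=\bigoplus_{k=0}^uD_k$; the other $D_k$ vanish on the block. Let $\cE$ be the algebra of endomorphisms of the functor $D$, and $1_k\in\cE$ the projection on $D_k$.

\begin{prop}\label{P:main}
There is an isomorphism of $Z$-algebras $\cS\cong\cE$ that preserves the $1_k$. It takes $Q_k(t)$ to the Hecke polynomial of $\GL_k$, whose roots are the Satake parameters on the normalized derivative.
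\end{prop}
\begin{proof}
We make both algebras act on one lattice, and then compare them in codimension one.

\emph{Step 1: the lattice.} By \cite{BK} the block is the module category of a tensor product of affine Hecke algebras of general linear groups. This algebra is free of finite rank over $Z$ and is central simple over the fraction field. The functor $D_k$ is exact and commutes with sums. The module $D_k(I_B)$ is finite over $B$, which is finite and flat over $Z$. So $D_k$ is the tensor product with a finitely generated flat module, and is represented by a finitely generated projective object. In particular $D$ induces a bijection from the irreducible representations that it does not kill to the simple $\cE$-modules.

It also follows that $\cE$ is projective over $Z$ and generically central simple, and that $1_l\cE1_k$ has rank $\binom ul\binom uk$. Thus $\cL=\cE1_0$ is a faithful $\cE$-module of rank $2^u$. The modules $\cL\otimes_ZB$ and $D(I_B)$ are generically isomorphic, so they have the same traces. Hence the fiber $\cL_b$ has the same composition factors as $D(I_b)$ at every point $b$.

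The Hecke polynomial of $\GL_k$ is an element of $1_k\cE1_k[t]$. By the rule for derivatives of a product, its eigenvalues on $D_k(I_b)$ for general $b$ are the $\prod_{i\in S}(t-z_i)$ with $|S|=k$, each occurring once. So it divides $P$, and $Z_k$ acts on $1_k\cL$. Both $1_k\cL$ and $\bigwedge^kA$ are projective over $Z$, hence over the regular ring $Z_k$, and they have rank one over $Z_k$. As $Z_k$ is factorial, both are free. We choose $Z_k$-isomorphisms between them and identify $\cL=\bigwedge A$.

Now $\cS$ and $\cE$ are $Z$-projective subalgebras of $\End_Z(\cL)$, and they contain the same $\prod Z_k$. It is enough to show that they agree at every prime of height one.

\emph{Step 2: away from $\dd$.} Let $b$ be a point with $\dd(b)\ne0$. Write $I_b=I_1\times I_2$, where $I_1$ is induced from the unramified characters. Let $\pi_2$ be the generic constituent of $I_2$. By \cite{Ze}, $I_1$ and $I_1\times\pi_2$ are irreducible. The space $D_k(I_1\times\pi_2)$ already has dimension $\binom uk$. So $D(I_b)$ is simple, and so is $\cL_b$. By Burnside's theorem and Nakayama's lemma, $\cE=\End_Z(\cL)$ after inverting $\dd$. The same holds for $\cS$ by Proposition \ref{P:free}.

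\emph{Step 3: at $\dd$.} Let $u\ge2$ and $\eta=z_2-qz_1$. The discrete valuation ring $O=B_{(\eta)}$ is faithfully flat over $Z_{(\dd)}$, so we may extend scalars to $O$. Write $\cL_O=\cL^-\oplus\cL^+$, where $\cL^+$ is spanned by the $\theta_S$ with $2\in S$ and $\cL^-$ by the others. For $e\ge1$ let $\mathcal O_e$ be the order of all endomorphisms whose component $\cL^+\to\cL^-$ is divisible by $\eta^e$. By \eqref{theta}, $\beta(\theta_i,\theta_i)$ has valuation one for $i=2$ and is a unit otherwise. Hence $\cS_O=\mathcal O_1$.

The order $\cE_O$ contains all diagonal matrices in the basis $\theta_S$, since it contains the $Z_k\otimes O$. So it is defined by lower bounds on the valuations of the matrix entries. This description holds after inverting a single element of $B$ prime to $\eta$, so we may specialize it at a general point $b$ of the hypersurface $\eta=0$. There $I_b$ has two constituents \cite{Ze}. They are induced from the twisted Steinberg representation and from the character of $\GL_2$ with parameters $z_1,z_2$. The first derivatives of these two representations of $\GL_2$ have parameters $z_1$ and $z_2$ respectively. So the two composition factors of $\cL_b$ carry the sets $S\not\ni2$ and $S\ni2$. Thus $\cE_O$ contains $\End(\cL^-)\times\End(\cL^+)$ and is not the full matrix algebra. Since $\cL=\cE1_0$ is generated by $\theta_\emptyset\in\cL^-$, we conclude that $\cE_O=\mathcal O_e$ for some $e\ge1$.

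It remains to show that $e=1$. Up to scalars the $\mathcal O_e$-lattices are $\cL^i=\eta^i\cL^-\oplus\cL^+$ for $0\le i\le e$. Only $\cL^0$ and $\cL^e$ are nonsplit modulo $\eta$. Order the inducing data so that the characters with parameters $z_1,z_2$ come first, and let $I_B'$ be obtained by exchanging these two. For general $b$ on $\eta=0$, the representations $I_b$ and $I_b'$ are nonsplit and have different irreducible quotients. The same is true after applying $D$, which kills neither constituent. So $D(I_B)_O$ and $D(I'_B)_O$ are isomorphic to $\cL^0$ and $\cL^e$ in some order. Any composite of maps from one to the other and back is therefore divisible by $\eta^e$.

On the other hand, the standard intertwining operators of $\GL_2$, multiplied by $z_1-z_2$, give maps $I_B\to I_B'\to I_B$. Their composite is a unit times $(z_2-qz_1)(z_1-qz_2)$ \cite[\S3]{Ca2}. Hence $e=1$.
\end{proof}

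\begin{proof}[Proof of Theorem \ref{T2}]
The algebra $H(G//K_m)$ is the endomorphism algebra of the functor $V\mapsto V^{K_m}$, and it is the product of its components in the blocks. By Theorem \ref{T1} this functor vanishes on a block unless $m\ge c$. In that case $m>s$, and it is the sum of the $D_k$ with the stated multiplicities. Now apply Proposition \ref{P:main}. The last statement holds because $K_0(\pp^m)=\oo^\times K_m$.
\end{proof}

\subsection{Representations having a $K_m$ fixed vector}
\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}, an irreducible $\pi$ has a $K_m$ fixed vector for some $m$ if and only if $D(\pi)\ne0$. So we must classify the simple $\cS$-modules $M$ on which $Z$ acts by the given character. We specialize $A$ and $\beta$ accordingly.

Let $\delta$ be least with $1_\delta M\ne0$, and let $v\in1_\delta M$ be an eigenvector, say $Q(t)v=f(t)v$. Then $y(A)v=0$, and \eqref{PBW} shows that $M$ is spanned by the vectors $x(a_1)\cdots x(a_i)v$. The universal module generated by such a vector has dimension at most one in degree $\delta$. So it has at most one simple quotient, and $f$ determines $M$.

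By (R1), $f$ divides $P$. By \eqref{Qprime}, $x(aP/f)v=0$ for all $a\in A$. Applying $y(b)$ we see that $P/f$ lies in the radical $\mathfrak r$ of $\beta$. This radical is the annihilator of $P(z/q)$ in $A$, an ideal of dimension $g$. So $f$ divides $P(t/q)$. Conversely, let $f$ divide both polynomials. Then the ideal $(P/f)A$ lies in $\mathfrak r$, and $z$ acts on it with characteristic polynomial $f$. Its top exterior power is a line in $\bigwedge A$ on which $y(A)=0$ and $Q=f$. So $f$ occurs.

The space $x(\mathfrak r)M$ is a submodule that vanishes in degree $\delta$, so it is zero. Also $y(\mathfrak r)M=0$ by (R3). As $\beta$ is perfect on $A/\mathfrak r$, we get $M\cong\bigwedge(A/\mathfrak r)\,v$. Thus $\dim D_k(\pi_f)=\binom{u-g}{k-\delta}$ with $\delta=\deg f$. By Theorem \ref{T1},
\[\dim\pi_f^{K_m}=\sum_k\binom{u-g}{k-\delta}\binom{m-s-1}{n-k-1}=\binom{m-c-g+n-1}{n-1-\delta}.\qedhere\]
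\end{proof}

\section{The operators $U$ and $W$}
In this section we prove Theorem \ref{T4}. Write $K_0=K_0(\pp^m)$ and $a=\diag(\varpi,1)$, and let $H$ be the factor of the Hecke algebra in question. It is finite and torsion free over the normal domain $Z$. By \cite{Ca} it is generically a matrix algebra of size $d+1$. So identities in $H$ can be checked on generic irreducible representations. Let $*$ be the anti-involution given by $g\mapsto g^{-1}$. It fixes $Z$ and $W$, and $U^*=WUW$.

Let $K'=a^{-1}K_0(\pp^{m-1})a$, and write $e_K$ for the idempotent of a compact open subgroup $K$. The Iwahori factorization gives $K'=(a^{-1}K_0a)K_0$. Hence $U=ae_{K'}$ and $U^*U=e_{K'}$. So $E=1-e_{K'}$ is an idempotent, $E^*=E$ and $UE=0$.

\begin{lem}\label{L:SL2}
Let $V$ be smooth and $v\in V^{K_0}$. If $EU^iv=0$ for all $i\ge0$, then $v$ is fixed by $\SL_2(F)$, and $EHv=0$.
\end{lem}
\begin{proof}
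By induction $a^iv=U^iv$ is $K_0$ fixed for all $i$. So $v$ is fixed by all upper unipotent matrices and by an open subgroup, hence by $\SL_2(F)$. The same is then true of the vectors in $Hv$, and $K'\subset\SL_2(F)K_0$.
\end{proof}

\begin{lem}\label{L:rel}
The relations of Theorem \ref{T4} hold in $H$. Moreover $E\ne0$ and $EHE=ZE$.
\end{lem}
\begin{proof}
Let $\pi$ be generic and irreducible, with Whittaker functional $\omega$. For $v\in\pi^{K_0}$ we have $\omega(U^iv)=\omega(a^iv)$ and $\omega(Ev)=\omega(v)$. By the Kirillov model, $v$ is determined by the numbers $\omega(U^iv)$ with $i\ge0$. So $E$ has rank one on $\pi^{K_0}$, and $Eh$ vanishes there if and only if $\omega\circ h$ does. As $Z$ is normal, this gives $EHE=ZE$.

With $Y=q^{1/2-w}$ we have $\gamma(w,\pi,\psi)=\epsilon Y^c\ell(Y)/\ell(Y^{-1})$. By \cite[Theorem 2.18]{JL} the series $\varphi_v(Y)=\sum_i\omega(f_iv)Y^i$ is a polynomial, and
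\[\epsilon Y^c\varphi_v(Y)=Y^m\varphi_{Wv}(Y^{-1}).\]
Comparing coefficients gives $Ef_iW=\epsilon Ef_{d-i}$ for $0\le i\le d$, and $\omega\circ f_j=0$ for $j>d$. Since $f_{d+1+i}=U^if_{d+1}$, we get $f_{d+1}=0$. Clearly $W^2=1$. The anti-involution $h\mapsto Wh^*W$ fixes $U$ and $W$, and gives the other half of (2).

For (3), note that $U^mW=e_{K_0}w_0e_{K_0}$ with $w_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The double coset $K_0w_0K_0$ equals $K_0(\pp)w_0K_0(\pp)$. So (3) follows from the quadratic relation in the Iwahori Hecke algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\tilde H$ be the $Z$-algebra defined by the relations. Put $\tilde J=\tilde HE\tilde H$ and $J=HEH$. We show that the maps $\tilde J\to J$ and $\tilde H/\tilde J\to H/J$ are bijective.

We claim that $EH=\sum_iZEU^i$. Let $\mm$ be a maximal ideal of $Z$, and let $v$ be a linear form on $EH/\mm EH$ that kills all $EU^i$. The linear forms make up a left $H$-module, and every $H$-module has the form $V^{K_0}$. Since $EHE=ZE$, we have $EU^iv=0$ for all $i$. By Lemma \ref{L:SL2}, $Ehv=0$ for all $h\in H$. Evaluating at $E$ gives $v(Eh)=0$, so $v=0$. The claim follows from Nakayama's lemma. Applying $*$, we see that $HE$ also lies in the image of $\tilde H$. So $\tilde J$ maps onto $J=HE\cdot EH$.

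Each $f_i$ is monic of degree $i$ in $U$. So (1) and (2) give $E\tilde H=\sum_{i\le d}ZEf_i$ and $\tilde HE'=\sum_{i\le d}Zf_iE'$. Since $WE=E'W$, the ideal $\tilde J$ is spanned by the $(d+1)^2$ elements $f_iWEf_j$. As $J$ has rank $(d+1)^2$, the map $\tilde J\to J$ is bijective.

By Lemma \ref{L:SL2}, the $H/J$-modules come from representations of the group $F^\times/\oo^\times F^{\times2}$ of order two. So $H/J=\C\times\C$ in the Iwahori block, with $U=(1,-1)$, and $H/J=0$ in every other block.

In $\tilde H/\tilde J$ we have $WUW=U^{-1}$. Outside the Iwahori block $U$ is also nilpotent, so this quotient is zero. In the Iwahori block $Z=\C[\tau]$, and $f_{d+1}=0$ gives $U^2-\tau U+q^{-1}=0$. Conjugating by $W$ gives $1-\tau U+q^{-1}U^2=0$. Hence $U^2=1$ and $\tau=(1+q^{-1})U$. Now $U^mW$ is an involution, and (3) forces $W=U^m$. So $\tilde H/\tilde J$ is spanned by $1$ and $U$, and it maps isomorphically to $H/J$.
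\end{proof}

\section{Translation to the classical setting}\label{S:classical}
Theorem \ref{T1} is functorial and needs no finiteness assumption, so it can be applied to complexes. Let $F=\Q_p$ and $n\ge2$, let $N$ be prime to $p$, and let $M$ be any $R$-module. Let $\Gamma_1(Np^m)$ be the group of matrices in $\GL_n(\Z)$ with last row $\equiv(0,\dots,0,1)$ modulo $Np^m$. Let $K^p$ be the corresponding compact open subgroup away from $p$. Consider the complex of group cochains
\[V^\bullet=\varinjlim_{r}\ C^\bullet\Big(\GL_n(\Q),\ \mathrm{Maps}\big(\GL_n(\mathbb A_f)/K^pK(r),M\big)\Big).\]
It is a complex of smooth $R[G]$-modules, with a commuting action of the Hecke operators away from $p$. Put $H^i_{s,k}=H^i(D_k(V^\bullet_s))$. These Hecke modules do not depend on $m$.

\begin{cor}
For all $i\ge0$ and $m\ge1$ there is an isomorphism
\[H^i(\Gamma_1(Np^m),M)\ \cong\ \bigoplus_{s=0}^{m-1}\ \bigoplus_{k=0}^{n-1}\ \big(H^i_{s,k}\big)^{\oplus\binom{m-s-1}{n-k-1}}\]
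that commutes with the Hecke operators away from $p$.
\end{cor}
\begin{proof}
By strong approximation and Shapiro's lemma, the left side is the cohomology of $(V^\bullet)^{K_m}$. Apply Theorem \ref{T1} to each term of the complex.
\end{proof}

For $n=2$ the summand of Swan conductor $s$ is $H^i_{s,1}\oplus(H^i_{s,0})^{\oplus(m-s-1)}$. A new form that is supercuspidal at $p$, of conductor $p^c$, has $s=c-2$ and contributes only to $H^1_{s,0}$. We recover its Atkin--Lehner multiplicity $m-c+1$. The corollary shows that the same splitting holds for torsion classes, in every degree and every rank, with no localization at a non-Eisenstein ideal.

\end{document}
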